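\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\h}{H}
\newcommand{\AAA}{\mathbb{A}}
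\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Zbar}{\overline{\ZZ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\rb}{\overline{r}}
\newcommand{\sigb}{\overline{\sigma}}
\newcommand{\etab}{\overline{\eta}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Prime decomposition beyond the quintic]{The polynomials $X^n-X-1$ beyond the quintic: prime decomposition and $3$-adic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_p(f_n)$ be the number of roots of $f_n(X)=X^n-X-1$ in $\FF_p$. It has been expressed through modular forms by Serre for $n\le 4$ and by Khare, La Rosa and Wiese for $n=5$. We treat $n=6$. We show that one cuspidal automorphic representation of $\GL_4$ over $\QQ$ determines $N_p(f_6)$, and the whole factorisation type of $f_6$ modulo $p$, for every prime $p\neq 3,67,743$. More generally, we prove that the spin representation of an odd $S_6$-extension of a totally real field, with cyclic decomposition groups above $3$, is a $3$-adic limit of cuspidal representations of fixed tame conductor. For $n\ge7$ we show that congruences with Hilbert modular forms detect only the sign of Frobenius, and we give a formula in terms of cusp forms on $\GL_{n-1}$ over auxiliary totally real fields.
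\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ let $f_n(X)=X^n-X-1$, and let $N_p(f_n)$ be the number of its roots in $\FF_p$. In \cite{Jordan}, Serre raises the problem of describing the function $p\mapsto N_p(f_n)$ by automorphic forms.

The splitting field $K$ of $f_n$ has Galois group $S_n$; we write $E$ for its quadratic subfield. The polynomial has one real root for odd $n$ and two for even $n$. If $\theta_n$ denotes the standard representation of $S_n$, of dimension $n-1$, then
\[N_p(f_n)=1+\tr\theta_n(\Frob_p)\]
for all $p$ not dividing the discriminant. See \cite[\S1]{KLW} for these facts.

We use the following conventions. For each prime $\ell$ we fix an isomorphism $\Qbar_\ell\cong\CC$, and congruences are taken in $\Zbar_\ell$. Frobenius elements are geometric. If $\pi$ is a regular algebraic, essentially (conjugate) self-dual, cuspidal automorphic representation of $\GL_m$ over a totally real or CM field, then $r_\pi$ is its $\ell$-adic Galois representation, normalised as in \cite[\S2.1]{BLGGT}. At an unramified place $v\nmid\ell$, the Hecke polynomial of $\pi$ is
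\[\det\big(X-r_\pi(\Frob_v)\big)=X^m-a_v(\pi)X^{m-1}+b_v(\pi)X^{m-2}-\cdots.\]

\subsection*{$n\le5$}
For $n=3$ and $n=4$, Serre \cite[\S5]{Jordan} gives formulas in terms of classical forms of weight one. The case $n=5$ is due to Khare, La Rosa and Wiese \cite{KLW}, who give two solutions. The first is a weight one form over $\Fbar_5$. It determines $N_p(f_5)$ modulo $5$, and it determines the class of $\Frob_p$ except that it confuses $5$-cycles with the identity. The second solution, which builds on \cite{Cal} and \cite{Pil}, applies to every $S_5$-extension $K/\QQ$ such that $K$ is totally imaginary and $E$ is real. It realises $\theta_5$ as a twisted Asai transfer of a Hilbert modular form of weight one over $E$, and so it determines the class of $\Frob_p$ completely.

\subsection*{$n=6$}
The discriminant of $f_6$ is $6^6+5^5=49781=67\cdot743$. All the exact formulas just mentioned come from a finite subgroup of $\mathrm{PGL}_2(\CC)$, and $A_6$ is not such a subgroup. Proofs of Artin's holomorphy conjecture have recently been announced (see \cite{Liu} and the references there). By the classical converse theorems they would give the automorphy of Artin representations of dimension at most $3$. This does not reach $N_p(f_6)$ either: the $3$-dimensional projective representations of $A_6$ do not separate $(123)$ from $(123)(456)$, which have three fixed points and none. We make no use of those announcements.

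We proceed in two steps. The first uses the isomorphism $A_6\cong\PSL_2(\FF_9)$ and known cases of Serre's modularity conjecture, due to Ellenberg \cite{Ell} and Allen, Khare and Thorne \cite{AKT}.

\begin{theorem}\label{thm:H}
There is a cuspidal Hilbert modular eigenform $G$ over $E=\QQ(\sqrt{49781})$ whose projective mod $3$ representation cuts out the splitting field of $f_6$, and such that for all but finitely many $p$
\[N_p(f_6)\equiv 2+\left(\frac{-67}{p}\right)\prod_{\fp\mid p}a_\fp(G)\]
modulo the maximal ideal of $\Zbar_3$.
\end{theorem}

The reduction of $G$ cannot tell whether $N_p(f_6)$ is $0$, $3$ or $6$, since elements of order $3$ are unipotent in characteristic $3$. The second step recovers this information by passing to characteristic zero on a larger group.

Let $F$ be a totally real field and $K/F$ a Galois extension with group $S_6$. The representation $\theta_6\otimes\sgn$ takes values in $\SO_5\cong\PGSp_4$. By a theorem of Tate it lifts to a representation $\sigma:G_F\to\GSp_4(\Qbar_3)$ with finite image. We call $\sigma$ a {\em spin representation} of $K/F$ and write $\nu$ for its multiplier. Our main result is the following.

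\begin{theorem}\label{thm:main}
Let $F$ be totally real and let $K/F$ be an $S_6$-extension with quadratic subextension $E$. Suppose that $K$ is totally imaginary, that $E$ is totally real, and that the decomposition groups above $3$ are cyclic. Let $\sigma$ be a spin representation of $K/F$. Then for every $j\ge1$ there is a regular algebraic, essentially self-dual, cuspidal automorphic representation $\pi_j$ of $\GL_4(\AAA_F)$ with the following properties.
\begin{enumerate}[(a)]
\item In suitable bases, $\sigma$ and $r_{\pi_j}$ take values in $\GSp_4(\Zbar_3)$, both have multiplier $\nu$, and $r_{\pi_j}\equiv\sigma\pmod{3^j}$.
\item The representation $r_{\pi_j}$ is ordinary above $3$. Away from $3$, the conductor of $\pi_j$ equals that of $\sigma$.
\item For every place $v\nmid3$ at which $\sigma$ is unramified,
\[\tr\theta_6(\Frob_v)\equiv\sgn(\Frob_v)\big(\nu(\Frob_v)^{-1}b_v(\pi_j)-1\big)\pmod{3^j}.\]
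\end{enumerate}
\end{theorem}

Thus the Artin representation $\sigma$ belongs to an ordinary $3$-adic cusp form, in the sense of a limit of classical ones. The hypothesis at infinity is the same as in \cite[Theorem 1.2]{KLW}. The hypothesis at $3$ holds if $K/F$ is unramified there.

In \cite{KLW}, Serre's problem is read in three ways:
\begin{enumerate}[(1)]
\item find an automorphic object that gives rise to $K$;
\item recover the conjugacy class of $\Frob_p$ from Hecke eigenvalues;
\item give a formula for $N_p(f_n)$.
\end{enumerate}
For $n=6$, a single cusp form over $\QQ$ answers all three, and no conjugacy classes are confused.

\begin{corollary}\label{cor:six}
For every $j\ge1$ there is a regular algebraic cuspidal automorphic representation $\pi_j$ of $\GL_4(\AAA_\QQ)$, of conductor $67^4\cdot743^2$ times a power of $3$, such that
\[N_p(f_6)\equiv1-\left(\frac{49781}{p}\right)+\left(\frac{-743}{p}\right)b_p(\pi_j)\pmod{3^j}\]
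for every prime $p\ne3,67,743$. For $j=2$ this congruence determines $N_p(f_6)$. Moreover, the Hecke polynomial of $\pi_2$ at $p$, taken modulo $9$, and the symbols $\left(\frac{-67}{p}\right)$, $\left(\frac{-743}{p}\right)$ determine the conjugacy class of $\Frob_p$ in $S_6$.
\end{corollary}

The proof of Theorem \ref{thm:main} starts from the observation that $\sigma$, although not induced from $E$, becomes induced from $E$ after reduction to characteristic $3$. Its reduction therefore comes from a Hilbert modular form. The residual image is not adequate, so the usual automorphy lifting theorems do not apply as stated, but we show that Taylor--Wiles primes exist nonetheless. We then place $\sigma$ in an ordinary family that covers weight space, by the method of Khare and Wintenberger \cite{KW} (see \cite{GG} for $\GSp_4$). The points of regular weight on this family are automorphic and accumulate at $\sigma$.

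\subsection*{$n\ge7$}
The first part of the next theorem shows that $n=6$ is the last degree in which congruences with Hilbert modular forms can help. The second part gives a substitute for all larger degrees. It is a short consequence of the lifting theorem of \cite{FKP} and the potential automorphy theorem of \cite{BLGGT}.

\begin{theorem}\label{thm:large}
Let $n\ge7$ and let $K$ be the splitting field of $f_n$.
\begin{enumerate}[(a)]
\item Fix finitely many Hilbert modular eigenforms $G_i$ of arithmetic weights, over any totally real fields, and an integer $M\ge1$. Attach to a prime $p$ the following data: the sign of $\Frob_p\in S_n$ and, for each $i$, the multiset of pairs $(\deg\fp,\,a_\fp(G_i)\bmod M)$ with $\fp\mid p$. If a value of these data occurs for infinitely many $p$, then it occurs with positive density together with each conjugacy class of $S_n$ of that sign.
\item Let $\ell>n$ be a sufficiently large prime that splits completely in $K$. There are finitely many totally real fields $F_i$, integers $m_i$, and regular algebraic cuspidal automorphic representations $\Pi_i$ of $\GL_{n-1}(\AAA_{F_i})$ such that for all but finitely many $p$
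\[N_p(f_n)\equiv1+\sum_im_i\sum_{v\mid p,\ \deg v=1}a_v(\Pi_i)\]
modulo the maximal ideal of $\Zbar_\ell$. This congruence determines $N_p(f_n)$.
\end{enumerate}
\end{theorem}

The statement one would most like is the strong Artin conjecture for $\theta_n$, that is, an equality of complex $L$-functions $L(s,\theta_n)=L(s,\Pi)$ with $\Pi$ cuspidal over $\QQ$. We do not prove this for any $n\ge6$. For $n=6$ the automorphy we obtain is $3$-adic, and for $n\ge7$ we are unable to descend the $\Pi_i$ to $\QQ$.

\section{A central extension of $S_6$ and its reduction modulo $3$}\label{sec:gp}

Let $W$ be a $4$-dimensional symplectic space over $\Qbar_3$ and let $t\mapsto t^*$ be the adjoint involution of $\End(W)$. Let $\cV$ be the $5$-dimensional space of self-adjoint endomorphisms of trace zero. Every $t\in\cV$ has scalar square, and $t\mapsto t^2$ is a non-degenerate quadratic form. Conjugation gives the isomorphism $\PGSp(W)\cong\SO(\cV)$. If $\nu$ is the multiplier, then
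\begin{equation}\label{eq:wedge}
\wedge^2W\otimes\nu^{-1}\cong1\oplus\cV.
\end{equation}
So an element of $\Sp(W)$ with eigenvalues $\alpha^{\pm1},\beta^{\pm1}$ has eigenvalues $1,(\alpha\beta)^{\pm1},(\alpha/\beta)^{\pm1}$ on $\cV$.

The representation $\theta_6\otimes\sgn$ is orthogonal of determinant $1$, and we identify its space with $\cV$. Let $\St$ and $\At$ be the preimages of $S_6$ and $A_6$ in $\Sp(W)$. They are central extensions by $\{\pm1\}$. The rule for eigenvalues gives Table \ref{table}.

\begin{table}[h]
\begin{center}
\begin{tabular}{||l|l|l||}
\hline
Class in $S_6$ & Eigenvalues on $\cV$ & Eigenvalues of one of the two lifts\\
\hline
$(12)$ & $1,-1,-1,-1,-1$ & $1,1,-1,-1$\\
$(12)(34)$ & $1,1,1,-1,-1$ & $i,i,-i,-i$\\
$(1234)$ & $1,-1,-1,i,-i$ & the primitive $8$th roots of unity\\
$(12345)$ & the $5$th roots of unity & the primitive $5$th roots of unity\\
\hline
\end{tabular}
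\end{center}
\caption{Lifts to $\St$}\label{table}
\end{table}

The lifts of a double transposition have order $4$. Hence $\At$ is the non-split double cover of $A_6\cong\PSL_2(\FF_9)$, so $\At\cong\SL_2(\FF_9)$.

\begin{lemma}\label{lem:comm}
Let $t\in\St$ lift $(12)$, and let $g\in\St$ lift a permutation $\phi$ that fixes $1$ and $2$. Then $t^2=1$ and $gtg^{-1}=\sgn(\phi)\,t$.
\end{lemma}

\begin{proof}
Let $t\in\cV$ be a multiple of $e_1-e_2$ with $t^2=1$. Since $t^*t=1$, we have $t\in\Sp(W)$. It commutes with itself and anticommutes with $t^\perp$, so it acts on $\cV$ as $(12)$ does. Thus $\pm t$ are the two lifts of $(12)$. Finally, $gtg^{-1}$ is the image of the vector $t$ under $(\theta_6\otimes\sgn)(\phi)$.
\end{proof}

Let $V$ be the natural $2$-dimensional module of $\SL_2(\FF_9)$ over $\Fbar_3$ and let $V'$ be its Frobenius twist. By Steinberg's tensor product theorem, the irreducible modules are the $\mathrm{Sym}^aV\otimes\mathrm{Sym}^bV'$ with $0\le a,b\le2$. Let $\Wb$ be the reduction of an $\St$-stable lattice in $W$.

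\begin{lemma}\label{lem:red}
The $\St$-module $\Wb$ is irreducible. Its restriction to $\At$ is $V\oplus V'$, and the elements of $\St\setminus\At$ exchange the two summands. After rescaling, the symplectic form reduces to a non-degenerate form on $\Wb$, for which $V\perp V'$.
\end{lemma}

\begin{proof}
The irreducible $\At$-modules on which $-1$ acts non-trivially are $V$, $V'$ and two modules of dimension $6$. So every constituent of $\Wb|_{\At}$ is $V$ or $V'$. Let $x\in\At$ have order $5$. Its eigenvalues are $\zeta^{\pm1}$ on $V$ and $\zeta^{\pm2}$ on $V'$, for a primitive fifth root of unity $\zeta$. By Table \ref{table}, both $V$ and $V'$ occur. Some $4$-cycle conjugates $x$ to $x^2$, so odd elements exchange the isomorphism classes of $V$ and $V'$. Hence $\Wb$ is irreducible, and Clifford's theorem gives the second assertion.

By irreducibility, all stable lattices are homothetic, so a multiple of the form is perfect on the given lattice. As $V$ is self-dual and not isomorphic to $V'$, the two summands are orthogonal.
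\end{proof}

Call an element of $\GL(\Wb)$ {\em regular} if it has distinct eigenvalues. Its {\em eigenprojectors} are the projections onto each of its eigenlines along the others.

\begin{lemma}\label{lem:span}
The eigenprojectors of the elements of $\St$ that are regular on $\Wb$ span $\End(\Wb)$.
\end{lemma}

\begin{proof}
Their span $U$ is stable under conjugation by $\St$, and it contains all powers of regular elements. An element of order $5$ is regular and preserves $V$. So $U$ contains the identity of $\End(V)$ and a non-scalar element of $\End(V)$. Since $\End(V)=1\oplus\mathrm{Sym}^2V$ with $\mathrm{Sym}^2V$ irreducible, we get $\End(V)\subset U$. Likewise $\End(V')\subset U$.

It remains to treat $D=\Hom(V,V')\oplus\Hom(V',V)$. The involution $*$ exchanges the two summands of $D$. Each of its two eigenspaces $D^\pm$ is therefore isomorphic to the irreducible $\At$-module $V\otimes V'$. Let $y\in\St$ lift a $4$-cycle. By Table \ref{table}, it is regular on $\Wb$ and $y^2\ne\pm1$ there. It lies in $D$ and satisfies $y^*=y^{-1}$. Hence $y\pm y^{-1}$ is a non-zero element of $U\cap D^\pm$, and $D\subset U$.
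\end{proof}

We remark that $V\otimes V'$ is the middle constituent of the permutation module $\Fbar_3^{\,6}$, which is uniserial. It follows that $\h^1(\St,D)\ne0$. So the image of $\St$ is not adequate in the sense of \cite{Tho12}.

\section{Solution in characteristic $3$}\label{sec:char3}

\subsection{The spin representation}
Let $F$ be totally real and let $K/F$ be an $S_6$-extension with $K$ totally imaginary and $E$ totally real. Every complex conjugation is then a non-trivial even involution, that is, a double transposition.

Tate's theorem \cite[\S6]{SerreWt1} lifts $G_F\to S_6\subset\PGSp(W)$ to a representation $\sigma:G_F\to\GSp(W)$ with finite image. Every $\sigma(g)$ has the form $\lambda\tilde g$ with $\tilde g\in\St$ and $\lambda$ a root of unity, and then $\nu(g)=\lambda^2$. By \eqref{eq:wedge},
\begin{equation}\label{eq:trace}
\tr\theta_6(g)=\sgn(g)\big(\nu(g)^{-1}\tr\wedge^2\sigma(g)-1\big).
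\end{equation}
If $c$ is a complex conjugation, then $\sigma(c)^2=1$, whereas $\tilde c^{\,2}=-1$ by Table \ref{table}. Hence $\nu(c)=-1$.

\begin{theorem}[Allen, Khare, Thorne; the case $|k|=9$ of the main theorem of \cite{AKT}]\label{thm:AKT}
Let $E$ be totally real and let $G_E\to\PSL_2(\FF_9)$ be a continuous surjection that is non-trivial on every complex conjugation. Then it is the projective mod $3$ representation of a regular algebraic cuspidal automorphic representation of $\GL_2(\AAA_E)$.
\end{theorem}

\begin{proposition}\label{prop:ind}
The reduction $\sigb$ is irreducible and isomorphic to $\Ind_{G_E}^{G_F}\etab$, where $\etab$ is $2$-dimensional, has determinant $\overline\nu|_{G_E}$, and has projectivisation $G_E\to\Gal(K/E)\cong\PSL_2(\FF_9)$. Moreover, $\etab$ arises from a cuspidal Hilbert modular eigenform $G$ over $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:red}, we may take for $\etab$ the action of $G_E$ on $V$. An element $\lambda\tilde g$ with $\tilde g\in\At$ has determinant $\lambda^2$ on $V$. Theorem \ref{thm:AKT} shows that a twist of $\etab$ is modular, and therefore so is $\etab$.
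\end{proof}

\subsection{The splitting field of $f_6$}
The polynomial $f_6$ has two real roots, and its discriminant is positive and prime to $3$. So its splitting field satisfies all the hypotheses of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:f6}
The splitting field of $f_6$ has a spin representation of conductor $67^4\cdot743^2$ and multiplier $\nu=\left(\frac{-67}{\cdot}\right)$.
\end{proposition}

\begin{proof}
Let $p\in\{67,743\}$. Modulo $p$, the polynomial $f_6$ has the double root $a=-6/5$, and
\[f_6(aY)\equiv\tfrac a6(Y^6-6Y+5)=\tfrac a6(Y-1)^2(Y^4+2Y^3+3Y^2+4Y+5).\]
The quartic factor has discriminant $10800=3\cdot60^2$ and does not vanish at $1$. As $p$ divides the discriminant of $f_6$ exactly once, inertia at $p$ is generated by the transposition of the two roots reducing to $a$, say $(12)$.

The tame quotient of $G_{\QQ_p}$ is generated by $\phi$ and $\tau$, subject to $\phi\tau\phi^{-1}=\tau^p$. We may choose $\phi$ so that it fixes the roots $1$ and $2$. It permutes the other four as Frobenius permutes the roots of the quartic, so $\sgn(\phi)=\left(\frac3p\right)$. This is $+1$ for $p=743$ and $-1$ for $p=67$.

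Let $t\in\St$ lift $(12)$. Send $\phi$ to either of its lifts in $\St$, and send $\tau$ to $t$ if $p=743$ and to $it$ if $p=67$. Since $t^{743}=t$ and $(it)^{67}=-it$, Lemma \ref{lem:comm} shows that this defines a local lift at $p$.

By \cite[\S6, Theorem 5]{SerreWt1}, there is a global lift $\sigma$ that agrees with these local lifts on inertia and is unramified at all other primes. The eigenvalues of $t$ are $1,1,-1,-1$, which gives the conductor. The character $\nu$ is unramified outside $67$ and has order $2$ on inertia at $67$. Hence it is $\left(\frac{-67}{\cdot}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Take $\sigma$ from Proposition \ref{prop:f6} and $G$ from Proposition \ref{prop:ind}. If $p=\fp\fp'$ splits in $E$, then
\[\tr\wedge^2\sigb(\Frob_p)=2\nu(p)+a_\fp(G)a_{\fp'}(G).\]
If $p=\fp$ is inert, the characteristic polynomial of $\sigb(\Frob_p)$ is that of $\etab(\Frob_\fp)$ evaluated at $X^2$, so $\tr\wedge^2\sigb(\Frob_p)=-a_\fp(G)$. In both cases \eqref{eq:trace} gives the stated formula.
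\end{proof}

\section{Solution via ordinary deformations}\label{sec:ord}

We write $\eps$ for the cyclotomic character and use the word {\em ordinary} as in \cite[\S\S1.4, 2.1]{BLGGT}. A regular algebraic, conjugate self-dual, cuspidal $\Pi$ is ordinary if and only if $r_\Pi$ is. This follows from local-global compatibility at $\ell$ (see \cite{Car14} and \cite[\S2]{Tho15}).

\subsection{Automorphy lifting without adequacy}

\begin{theorem}[Geraghty \cite{Ger}, Thorne \cite{Tho12}]\label{thm:lift}
Let $\ell$ be an odd prime not dividing $m$, and let $L$ be an imaginary CM field with $\zeta_\ell\notin L$. Let $\rb$ be the reduction of $r_\Pi$, where $\Pi$ is an ordinary, regular algebraic, conjugate self-dual, cuspidal representation of $\GL_m(\AAA_L)$. Assume that $\rb(G_{L(\zeta_\ell)})$ is adequate.
\begin{enumerate}[(a)]
\item Let $r:G_L\to\GL_m(\Zbar_\ell)$ be a lift of $\rb$ with $r^c\cong r^\vee\eps^{1-m}$ which is unramified almost everywhere and ordinary of regular weight above $\ell$. Then $r$ is automorphic.
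\item Let $\Lambda\to A$ be a local homomorphism of complete Noetherian local $\ZZ_\ell$-algebras with finite residue fields, where $A$ is a domain of characteristic zero. Let $r:G_L\to\GL_m(A)$ be a lift of $\rb$ with $r^c\cong r^\vee\eps^{1-m}$ which is unramified almost everywhere and potentially unramified away from $\ell$. Suppose that at each place above $\ell$ it is triangular over an algebraic closure of $\mathrm{Frac}(A)$, and that on inertia the diagonal characters come from $\Lambda^\times$-valued characters. Then $r\bmod\fm_\Lambda A$ has finite image.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 9.1]{Tho12}. Part (b) restates \cite[Corollary 8.7]{Tho12}, which says that the universal ordinary deformation ring is finite over its Iwasawa algebra. Indeed, a solvable base change puts us in the setting of \cite[\S8]{Tho12}, and we may also make the local degrees above $\ell$ larger than $m(m-1)/2+1$. Every triangular lift is then a point of the local ordinary lifting ring (\cite[\S3.3, Proposition 3.14]{Tho15}). So $r$ is a specialisation of the universal deformation, and the maximal ideal of the Iwasawa algebra maps into $\fm_\Lambda A$.

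We need a variant in which a condition on $\zeta_\ell$ replaces the vanishing of $\h^1$ required by adequacy. This device is well known; compare the notion of vast image in \cite{BCGP}.

\begin{proposition}\label{prop:TW}
Theorem \ref{thm:lift} remains true if adequacy is replaced by the following two conditions.
\begin{enumerate}[(i)]
\item The extension $L'/L$ cut out by $\ad\rb$ does not contain $\zeta_\ell$.
\item The eigenprojectors of those elements of $\rb(G_{L(\zeta_\ell)})$ that have $m$ distinct eigenvalues span $M_m(\Fbar_\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The solvable base changes in the proof of Theorem \ref{thm:lift} are linearly disjoint from the field cut out by $\rb$ and $\zeta_\ell$, so they preserve (i) and (ii). Condition (ii) implies that $\rb|_{G_{L(\zeta_\ell)}}$ is absolutely irreducible. Apart from this, adequacy is used only to choose Taylor--Wiles primes, in \cite[Proposition 4.4]{Tho12} (see also \cite[Proposition 7.1]{Tho17} and \cite[Proposition 2.5.9]{CHT}).

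Let $L^+$ be the maximal totally real subfield of $L$. The polarisation makes $\ad\rb$ a $G_{L^+}$-module. The cited proposition is deduced, by Chebotarev's theorem and the Greenberg--Wiles formula, from the following two statements.
\begin{itemize}
\item[(TW1)] $\h^0(G_{L^+},\ad\rb(1))=0$.
\item[(TW2)] Let $N\ge1$ and let $\varphi$ be a cocycle with non-zero class in $\h^1(G_{L^+},\ad\rb(1))$. Then there are $g\in G_{L(\zeta_{\ell^N})}$ with $\rb(g)$ semisimple, and an eigenprojector $e$ of $\rb(g)$, such that $\tr(e\,\varphi(g))\ne0$.
\end{itemize}
So it suffices to derive these from (i) and (ii).

Put $\Omega=L'(\zeta_{\ell^N})$, a Galois extension of $L^+$. Let $Z$ be the prime-to-$\ell$ part of the cyclic group $\Gal(\Omega/L')$. It is normal in $\Gal(\Omega/L^+)$, and by (i) it acts on $\ad\rb(1)$ through a non-trivial scalar character. Hence $\h^i(Z,\ad\rb(1))=0$ for all $i\ge0$. By Hochschild--Serre,
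\[\h^i(\Gal(\Omega/L^+),\ad\rb(1))=0\quad\text{for all }i\ge0.\]
The case $i=0$ is (TW1). The case $i=1$ shows, by inflation and restriction, that $\varphi(\tau)\ne0$ for some $\tau\in G_\Omega$.

The subgroup $\rb(G_{L(\zeta_{\ell^N})})$ is normal of $\ell$-power index in $\rb(G_{L(\zeta_\ell)})$, so it contains all semisimple elements of the latter. By (ii), there are therefore $g\in G_{L(\zeta_{\ell^N})}$ such that $\rb(g)$ has distinct eigenvalues, and an eigenprojector $e$ of $\rb(g)$, with $\tr(e\,\varphi(\tau))\ne0$. Since $\rb(\tau)$ is scalar, $\rb(\tau g)$ also has distinct eigenvalues and the same eigenprojectors. Finally $\varphi(\tau g)=\varphi(\tau)+\varphi(g)$, so one of $g$ and $\tau g$ satisfies (TW2).
\end{proof}

\subsection{Residual automorphy}
From now until the end of the section, $\ell=3$, and $F$, $K$, $E$, $\sigma$, $\nu$ are as in Theorem \ref{thm:main}. We use two further published results.

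First, let $E_1$ be totally real, and let $\overline\rho:G_{E_1}\to\GL_2(\Fbar_3)$ be modular, with projective image $\PSL_2(\FF_9)$, and reducible at all places above $3$. Then $\overline\rho$ has a modular lift that is ordinary above $3$ (\cite[Theorem A]{BLGG}).

Second, let $L$ be a CM field in which the places of $L^+$ above $3$ split. Let $\mu:G_{L^+}\to\Qbar_3^\times$ be a de Rham character that takes the same value on all complex conjugations. Then there is a de Rham character $\psi$ of $G_L$ with $\psi\psi^c=\mu|_{G_L}$, and its Hodge--Tate weights can be prescribed at one place out of each conjugate pair above $3$ (\cite[Lemma A.2.5]{BLGGT}).

\begin{proposition}\label{prop:seed}
There are a solvable CM extension $L/F$ and a de Rham character $\psi$ of $G_L$ with $\psi\psi^c=\nu^{-1}\eps^{-3}$ such that $\rb=\sigb|_{G_L}\otimes\overline\psi$ satisfies (i) and (ii) of Proposition \ref{prop:TW}, and is the reduction of $r_\Pi$ for an ordinary, regular algebraic, conjugate self-dual, cuspidal representation $\Pi$ of $\GL_4(\AAA_L)$.
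\end{proposition}

\begin{proof}
The only quadratic subextension of $K/F$ is totally real, so $\Gal(K(\zeta_3)/F)=S_6\times C_2$. By \cite[Lemma 4.1.2]{CHT}, choose a solvable totally real Galois extension $F_1/F$, linearly disjoint from $K(\zeta_3)$, such that the places above $3$ split completely in $KF_1/F_1$. Let $L$ be the compositum of $F_1$ with an imaginary quadratic field in which $3$ splits and which does not lie in $KF_1(\zeta_3)$. Choose $\psi$ by the second result quoted above.

We have $\Gal(KL(\zeta_3)/L)=S_6\times C_2$, and $\ad\rb$ factors through $\Gal(KL/L)$. This gives (i). Up to scalars, $\rb(G_{L(\zeta_3)})$ is the image of $\St$, so (ii) is Lemma \ref{lem:span}.

By Proposition \ref{prop:ind} and solvable base change, $\etab|_{G_{EF_1}}$ is modular. It is scalar on the decomposition groups above $3$, so it has an ordinary modular lift $\rho$. Every place $w\mid3$ of $L$ splits in $EL$, say into $w'$ and $w''$. Choose a de Rham character $\psi_0$ of $G_{EL}$ with
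\[\psi_0\psi_0^c=(\det\rho)^{-1}\eps^{-3}.\]
For one $w$ in each conjugate pair, we require that the Hodge--Tate weights of $\psi_0$ are all $0$ at $w'$ and all equal to a large integer at $w''$. The character $\xi=\overline\psi|_{G_{EL}}\cdot\overline\psi_0^{\,-1}$ satisfies $\xi\xi^c=1$, because $\det\etab=\overline\nu$. After multiplying $\psi_0$ by the Teichm\"uller lift of $\xi$, we may thus assume that $\overline\psi_0=\overline\psi|_{G_{EL}}$.

Now put $r_0=\Ind_{G_{EL}}^{G_L}(\rho|_{G_{EL}}\otimes\psi_0)$. Its reduction is $\rb$, so it is irreducible. It satisfies $r_0^c\cong r_0^\vee\eps^{-3}$. At each place above $3$ it is the sum of two ordinary representations, and all Hodge--Tate weights of one exceed all those of the other. So $r_0$ is ordinary of regular weight. By quadratic base change and automorphic induction \cite{AC}, we have $r_0=r_\Pi$ with $\Pi$ as required.
\end{proof}

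\subsection{An ordinary family through $\sigma$}
Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\QQ_3$, with residue field $k$. By Lemma \ref{lem:red}, we may assume that $\sigma$ takes values in $\GSp_4(\cO)$. Let $S$ consist of the infinite places, the places above $3$, and the places where $\sigma$ ramifies. Put $d=[F:\QQ]$ and $d_v=[F_v:\QQ_3]$. All lifts in this subsection are $\GSp_4$-valued with multiplier $\nu$, and all flags are full symplectic flags.

Let $v\mid3$. As the decomposition group is cyclic, $\sigma(G_{F_v})$ is generated by scalars and one element of finite order. So it lies in a maximal torus $T_v$, which we may take to be split over $\cO[1/3]$. Choose a $T_v$-stable flag. Its stabiliser extends to a Borel subgroup $B_v$ over $\cO$. Let $\chi_{v,1},\chi_{v,2}$ be the characters by which $\sigma|_{G_{F_v}}$ acts on the first two graded pieces. Put
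\[\Lambda_v=\cO\big[\big[(\cO_{F_v}^\times/\text{torsion})^2\big]\big],\qquad\Lambda=\widehat{\bigotimes}_{v\mid3}\Lambda_v.\]
These are power series rings over $\cO$, in $2d_v$ and $2d$ variables respectively. Local class field theory provides two tautological characters $\kappa_{v,1},\kappa_{v,2}:I_v\to\Lambda_v^\times$.

A representation of $G_{F_v}$ over a $\Lambda_v$-algebra $A$ will be called {\em triangular} if, at every geometric point of $\Spec A$, it has a stable flag such that $I_v$ acts on the first two graded pieces by $\chi_{v,1}\kappa_{v,1}$ and $\chi_{v,2}\kappa_{v,2}$. The flag variety is proper, so the points admitting such a flag form a closed set. For a domain $A$ it is therefore enough to check the generic point.

\begin{proposition}\label{prop:family}
There are a local domain $A$, containing $\Lambda$ and finite over it, a lift $r_A:G_{F,S}\to\GSp_4(A)$ of $\sigb$, and an $\cO$-algebra map $x_0:A\to\cO$ above the augmentation of $\Lambda$, such that:
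\begin{enumerate}[(a)]
\item $x_0\circ r_A=\sigma$;
\item $r_A|_{G_{F_v}}$ is triangular for all $v\mid3$;
\item for finite $v\nmid3$, the restriction $r_A|_{I_v}$ factors through $\sigma(I_v)$ and has the same character as $\sigma|_{I_v}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: local rings.} Fix $v\mid3$. Let $R_v^\square$ be the universal lifting ring of $\sigb|_{G_{F_v}}$, and put $P_v=R_v^\square\widehat\otimes\Lambda_v$. Let $y_v:P_v\to\cO$ be the point given by $\sigma$ and the augmentation. The completion of $R_v^\square[1/3]$ at $\sigma$ is the universal lifting ring of the characteristic zero representation $\sigma|_{G_{F_v}}$ (see \cite[\S2.3]{Kisin}). Since $\sigma$ has finite image and $\eps$ does not, local duality gives $\h^2(G_{F_v},\mathfrak{sp}_4)=0$ in characteristic zero. By the Euler characteristic formula, the completion of $P_v[1/3]$ at $y_v$ is a power series ring in $10+10d_v+2d_v$ variables.

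We claim that $y_v$ factors through a quotient domain $R_v$ of $P_v$ over which the universal lift is triangular, and such that
\begin{equation}\label{eq:locdim}
\dim R_v\ge11+6d_v.
\end{equation}

Consider the universal ring for $B_v$-valued lifts of $\sigb|_{G_{F_v}}$. The group $B_v\cap\Sp_4$ has dimension $6$. So obstruction theory and the Euler characteristic formula show that every irreducible component of this ring has dimension at least $1+6+6d_v$.

Let $\lambda$ be a cocharacter of $T_v\cap\Sp_4$ with four distinct weights, and let $\delta:G_{F_v}\to\ZZ_3$ be an unramified surjection. For $b$ large,
\[g\mapsto\sigma(g)\,\lambda\big((1+3^bu)^{\delta(g)}\big)\]
is a $B_v(\cO[[u]])$-valued lift. It equals $\sigma$ at $u=0$. At a small $u\ne0$ it specialises to a sum $\sigma_u$ of four distinct characters. Let $C$ be the coordinate ring of a component containing this family; it is a domain.

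Over $C$, divide the first two diagonal characters by $\chi_{v,1}$ and $\chi_{v,2}$. The quotients are trivial on the torsion of $\cO_{F_v}^\times$, because a root of unity in $C$ that specialises to $1$ in characteristic zero equals $1$. So they make $C$ a $\Lambda_v$-algebra.

Conjugate the lift over $C$ by the universal point of the formal group of the unipotent radical opposite to $B_v$. This gives a triangular lift over $C'=C[[n_1,\dots,n_4]]$, and hence a map $P_v\to C'$. Let $R_v$ be its image. A $\Qbar_3$-point of $C'$ is determined by its image in $\Spec R_v$ together with the associated stable flag. As $\sigma_u$ has only finitely many stable flags, the map $\Spec C'[1/3]\to\Spec R_v[1/3]$ has a non-empty fibre of dimension zero over a closed point. Therefore $\dim R_v\ge\dim C'\ge11+6d_v$, which proves the claim.

{\em Step 2: the global ring.} Let $R$ be the universal deformation ring of $\sigb:G_{F,S}\to\GSp_4(k)$. Fix a lift representing the universal deformation that specialises to $\sigma$. Each complex conjugation has multiplier $-1$, so its fixed space on $\mathfrak{sp}_4$ has dimension $4$. Also $\h^0(G_F,\mathfrak{sp}_4(k))=0$. The global Euler characteristic formula gives $h^1-h^2=6d$, and so every component of $R$ has dimension at least $1+6d$, as in \cite{Mazur}. Put
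\[\widetilde R=(R\widehat\otimes\Lambda)\otimes_P\widehat{\bigotimes}_{v\mid3}R_v,\qquad\text{where }P=\widehat{\bigotimes}_{v\mid3}P_v.\]
The representation $\sigma$ and the augmentation define a point $x_0:\widetilde R\to\cO$.

Invert $3$ and complete each of these rings at the point corresponding to $x_0$. Then $R\widehat\otimes\Lambda$ has dimension at least $8d$, the ring $P$ is a power series ring in $e=\sum_v(10+12d_v)$ variables, and $\widehat\bigotimes R_v$ has dimension at least $\sum_v(10+6d_v)$ by \eqref{eq:locdim}. A completed tensor product over $P$ is the quotient of the completed tensor product over $\cO[1/3]$ by $e$ elements. Hence $\widetilde R[1/3]$ has dimension at least $8d-6d=2d$ at $x_0$.

So $x_0$ factors through a quotient domain $A$ of $\widetilde R$ with $\dim A\ge1+2d=\dim\Lambda$. Let $r_A$ be the resulting lift. It satisfies (a) and (b).

{\em Step 3: places away from $3$.} Let $v\nmid3$ be finite, and let $F'_v/F_v$ be the extension cut out by $\sigma$, with residue field of order $q$. The image $r_A(G_{F'_v})$ is a pro-$3$ group, so $r_A|_{G_{F'_v}}$ is tame. It is given by matrices $\Phi,\Sigma$ with $\Phi\Sigma\Phi^{-1}=\Sigma^q$, both congruent to $1$ modulo $\fp_0=\ker x_0$.

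Let $J\subset\fp_0$ be the ideal generated by the entries of $\Sigma-1$. Modulo $\fp_0J$, the relation reads $\Sigma-1=q(\Sigma-1)$. Since $q-1$ is a unit in $A_{\fp_0}$, Nakayama's lemma gives $J_{\fp_0}=0$. As $A$ is a domain, $J=0$. Thus $r_A|_{I_v}$ factors through $\sigma(I_v)$. Its traces are algebraic over $\cO$, and $A$ is a domain with an $\cO$-point, so they lie in $\cO$ and equal those of $\sigma$. This proves (c).

{\em Step 4: finiteness.} Take $L$ and $\psi$ from Proposition \ref{prop:seed}, and put $r=r_A|_{G_L}\otimes\psi$. Since $r_A$ extends to $G_{L^+}$ and $r_A^\vee\cong r_A\otimes\nu^{-1}$, we have $r^c\cong r^\vee\eps^{-3}$. By (b), (c) and Proposition \ref{prop:TW}, we can apply Theorem \ref{thm:lift}(b) to $r$. It shows that $r_A\bmod\fm_\Lambda A$ has finite image.

The module $\mathfrak{sp}_4$ is a direct summand of $\mathfrak{gl}_4$. So $R$ is a quotient of the universal $\GL_4$-deformation ring of the absolutely irreducible representation $\sigb$, and is topologically generated over $\cO$ by traces (\cite{Mazur}). Let $\fq$ be a prime of $A$ containing $\fm_\Lambda A$. Then $A/\fq$ is a local domain with residue field $k$, topologically generated by the traces of a representation with finite image. These traces are algebraic over $k$, hence lie in $k$, and so $A/\fq=k$.

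It follows that $A/\fm_\Lambda A$ is Artinian and that $A$ is finite over $\Lambda$. Since $\dim A\ge\dim\Lambda$, the map $\Lambda\to A$ is injective.
\end{proof}

\subsection{Automorphy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i\ge1$ put $t_i=2\cdot3^i$. Let $w_i:\Lambda\to\cO$ be the point at which $\kappa_{v,1}=\eps^{2t_i}$ and $\kappa_{v,2}=\eps^{t_i}$ for all $v\mid3$. It is well defined because $t_i$ is even. The points $w_i$ converge to the augmentation $w_0$.

We first lift the $w_i$ to points of $A$ that approach $x_0$. Let $A'\supset A$ be the integral closure of $\Lambda$ in the Galois closure of $\mathrm{Frac}(A)/\mathrm{Frac}(\Lambda)$, and let $\Gamma$ be the Galois group. The ring $A'$ is finite over $\Lambda$, so each $w_i$ extends to a map $z_i:A'\to\Zbar_3$. The images of the $z_i$ generate extensions of $\QQ_3$ of bounded degree, and so they all lie in one finite extension. After passing to a subsequence, the $z_i$ converge to a point $z$ above $w_0$.

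Since $\Lambda$ is normal, $\Gamma$ acts transitively on the $\Qbar_3$-points of $A'$ above $w_0$. Choose $\gamma\in\Gamma$ with $(z\circ\gamma)|_A=x_0$, and put $x_i=(z_i\circ\gamma)|_A$. Then $x_i$ lies above $w_i$, and $x_i\to x_0$.

Given $j$, choose $i$ so large that $x_i\equiv x_0\pmod{3^j}$ on a finite set of topological generators of $A$, and hence on all of $A$. Put $r_j=x_i\circ r_A$. Then $r_j$ has multiplier $\nu$ and $r_j\equiv\sigma\pmod{3^j}$.

At each $v\mid3$, the representation $r_j$ has a stable flag on whose graded pieces an open subgroup of $I_v$ acts by
\[\eps^{2t_i},\ \eps^{t_i},\ \eps^{-t_i},\ \eps^{-2t_i},\]
starting with the stable line. So $r_j$ is ordinary of regular weight, and the same holds for $r_j|_{G_L}\otimes\psi$. By Propositions \ref{prop:TW} and \ref{prop:seed}, Theorem \ref{thm:lift}(a) applies, and $r_j|_{G_L}\otimes\psi$ is automorphic.

The restriction $r_j|_{G_L}$ is irreducible and $L/F$ is solvable. By \cite[Lemmas 2.2.1 and 2.2.2]{BLGGT}, we may untwist and descend. We obtain $r_j\cong r_{\pi_j}$ for a regular algebraic, essentially self-dual, cuspidal representation $\pi_j$ of $\GL_4(\AAA_F)$.

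This proves (a) and the first half of (b). The assertion about the conductor follows from Proposition \ref{prop:family}(c) and local-global compatibility \cite{Car12}. Part (c) follows from (a) and \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:six}]
Apply Theorem \ref{thm:main} to the spin representation of Proposition \ref{prop:f6}. We have $\sgn=\left(\frac{49781}{\cdot}\right)$ and $\sgn\cdot\nu^{-1}=\left(\frac{-743}{\cdot}\right)$, which gives the formula. An integer between $0$ and $6$ is determined by its class modulo $9$.

For each $e\ge1$, the trace of $\wedge^2r_{\pi_2}(\Frob_p^e)$ is an integral polynomial in the coefficients of the Hecke polynomial at $p$. By \eqref{eq:trace}, the given data therefore determine the number of fixed points of $\Frob_p^e$ modulo $9$, and hence exactly. These numbers determine the cycle type of $\Frob_p$.
\end{proof}

\section{Larger degrees}

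Let $n\ge7$. The only subfields of $K$ that are Galois over $\QQ$ are $\QQ$, $E$ and $K$, and $K$ is not totally real. Consequently,
\begin{equation}\label{eq:An}
\Gal(KF'/F')\supset A_n\quad\text{for every totally real Galois extension }F'/\QQ.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}(a)]
Let $F'$ be a totally real Galois extension of $\QQ$ containing the base fields of the $G_i$. Consider the Galois representations of the $G_i$ at the primes dividing $M$, reduced modulo $M$. Let $\Omega$ be the smallest Galois extension of $\QQ$ that contains $E$, $F'$ and the fields cut out by these representations. For all but finitely many $p$, the data attached to $p$ depend only on the class of $\Frob_p$ in $\Gal(\Omega/\QQ)$.

The group $\Gal(\Omega/EF')$ embeds in a product of groups $\GL_2(B)$, with $B$ running over finite local rings. By Dickson's classification, each of its non-abelian composition factors is some $\PSL_2(\FF_q)$. The group $A_n$ is not of this form, so \eqref{eq:An} shows that $K\not\subset\Omega$. Hence $K\cap\Omega=E$, and $\Gal(K\Omega/\QQ)$ is the fibre product of $S_n$ and $\Gal(\Omega/\QQ)$ over $\Gal(E/\QQ)$. Chebotarev's theorem now gives the assertion.
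\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(b)]
Let $\overline\theta:G_\QQ\to\mathrm{O}_{n-1}(\Fbar_\ell)$ be the reduction of $\theta_n$. We check the hypotheses of the lifting theorem \cite[Theorem A]{FKP}, which holds for $\ell$ large in terms of $n$.
\begin{itemize}
\item Complex conjugation has trace $0$ or $1$. So the dimension of its fixed space on $\mathfrak{so}_{n-1}$ is the number of positive roots, that is, $\overline\theta$ is odd.
\item We have $[E(\zeta_\ell):E]=\ell-1$, and $\overline\theta|_{G_{E(\zeta_\ell)}}$ is absolutely irreducible, with image $A_n$.
\item At the primes $p\ne\ell$, the representation $\theta_n$ itself is a local lift.
\item At $\ell$, the representation $\overline\theta$ is trivial. It has the diagonal crystalline lift $\lambda\circ\eps^{\ell-1}$, where $\lambda$ is a cocharacter of $\SO_{n-1}$ with $n-1$ distinct weights.
\end{itemize}
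That theorem gives a lift $r:G_\QQ\to\mathrm{O}_{n-1}(\Zbar_\ell)$ that is unramified almost everywhere and lies, at $\ell$, on the same component of the crystalline lifting ring as $\lambda\circ\eps^{\ell-1}$. In particular, $r$ is potentially diagonalisable with distinct Hodge--Tate weights.

The representation $r$ is also orthogonal with trivial multiplier, its reduction is irreducible on $G_{\QQ(\zeta_\ell)}$, and we may assume $\ell\ge2n$. By \cite[Theorem C]{BLGGT}, it becomes automorphic over a totally real Galois extension $F'/\QQ$. Put $\Delta=\Gal(F'/\QQ)$.

Solomon's induction theorem \cite[Theorem 8.10]{Isaacs} gives an identity $1=\sum_im_i\Ind_{H_i}^\Delta1$ with $m_i\in\ZZ$ and $H_i$ solvable. Let $F_i$ be the fixed field of $H_i$. By \eqref{eq:An}, the restriction $r|_{G_{F'}}$ is irreducible. So \cite[Lemma 2.2.2]{BLGGT} shows that $r|_{G_{F_i}}=r_{\Pi_i}$ for a regular algebraic cuspidal $\Pi_i$.

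Let $p\ne\ell$ be unramified in $F'$ and for $r$. Evaluating the induction identity at $\Frob_p$ gives
\[\sum_im_i\,\#\{v\mid p\text{ in }F_i:\deg v=1\}=1.\]
For each such $v$ we have $a_v(\Pi_i)=\tr r(\Frob_p)$, which is congruent to $N_p(f_n)-1$. This proves the congruence. It determines $N_p(f_n)$ because $0\le N_p(f_n)\le n<\ell$.
\end{proof}

\end{document}
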